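\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Escr}{\mathscr E}
\newcommand{\Gscr}{\mathscr G}
\newcommand{\Mscr}{\mathscr M}
\newcommand{\Oscr}{\mathscr O}
\newcommand{\Sscr}{\mathscr S}
\newcommand{\Xscr}{\mathscr X}
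\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathbf i}
\newcommand{\cfr}{\mathfrak c}

\begin{document}

\title{Principal purity of level $m$ stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.\ } Let $p$ be a prime and let $a,m\ge 1$. We consider families of $F$-crystals with Hodge slopes in $[0,a]$, whose Hodge polygon may vary. We show that their level $m$ strata are all Zariski locally principally pure if and only if $a\le m(p-1)$. In this range each stratum is the non-vanishing locus, in its closure, of a canonical section of a power of the Hodge line bundle, also in the presence of additional structures. The case $a=1$ gives Hasse invariants for the level $m$ strata of truncated Barsotti--Tate groups, for all $p$ and $m$. For arbitrary $a$, the boundary of a stratum has pure codimension one.

\medskip

\noindent{\scshape R\'esum\'e.\ } Soient $p$ un nombre premier et $a,m\ge 1$. Nous montrons que les strates d'\'echelon $m$ des familles de $F$-cristaux \`a pentes de Hodge dans $[0,a]$ sont toutes localement principalement pures si et seulement si $a\le m(p-1)$. Dans ce cas, chaque strate est le lieu de non-annulation, dans son adh\'erence, d'une section canonique d'une puissance du fibr\'e de Hodge. Ceci s'applique aux groupes de Barsotti--Tate tronqu\'es pour tous $p$ et $m$. Pour $a$ quelconque, le bord d'une strate est purement de codimension un.

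\section{Introduction}

Fix a prime $p$, a field $k$ of characteristic $p$, and an integer $m\ge 1$. By a $\BT_m$ we mean an $m$-truncated Barsotti--Tate group of fixed positive dimension and codimension. To a $\BT_m$ $D_m$ over $k$ and a $\BT_m$ $X_m$ over a $k$-scheme $S$, Nicole, Vasiu, and Wedhorn \cite{NVW} attach the \emph{level $m$ stratum} $S_{D_m}(X_m)$. This locally closed subscheme of $S$ represents the condition that $X_m$ be fppf locally isomorphic to $D_m$. We write $\omega$ for the determinant of the sheaf of invariant differentials of $X_m$.

We will compare three properties of a stratum. The first two are taken from \cite{NVW}, Definitions 1.1 and 1.7.

\begin{definition}\label{DefPure}
Let $T\hookrightarrow S$ be a quasi-compact immersion with scheme-theoretic closure $\overline T$, and let $\omega$ be a line bundle on $S$.
\begin{itemize}
\item[(a)] $T$ is \emph{pure} if $T\hookrightarrow S$ is an affine morphism.
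\item[(b)] $T$ is \emph{Zariski locally principally pure} if, locally on $\overline T$, it is the non-vanishing locus of one function.
\item[(c)] A \emph{Hasse invariant of weight $w$} for $T$ is a section of $\omega^{\otimes w}$ over $\overline T$ whose non-vanishing locus is $T$.
\end{itemize}
\end{definition}

The existence of a Hasse invariant implies (b), and (b) implies (a). Over a locally noetherian base, (a) implies that $\overline T\setminus T$ has pure codimension one in each component of $\overline T$. Property (b) is a real restriction: it fails for $p$-rank strata (\cite{NVW}, Proposition 1.8).

The main theorem of \cite{NVW} says that $S_{D_m}(X_m)$ is pure if $p\ge5$, and also for $p\in\{2,3\}$ under a condition (C) on $D_m[p]$. For large $m$ purity had been proved by Vasiu (\cite{Va1}, Theorem 5.3.1). Purity for all $p$ is stated in the preprints \cite{Ya} and \cite{WY}. It also follows from \cite{NVW}, Lemma 5.2, and the Hasse invariants that Boxer \cite{Bo} and Goldring and Koskivirta \cite{GK1} constructed for $m=1$, that is, for Ekedahl--Oort strata. Goldring and Koskivirta treat more generally $G$-zips, which correspond to level $1$ and to a constant Hodge polygon, under a lower bound on $p$ (\cite{GK1}, Theorem I.1.1; see also \cite{Go}). They show by an example with $p=2$ that some hypothesis is needed there (\cite{GK2}, Proposition 4.3.1).

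Our first result replaces purity by the existence of a Hasse invariant at every level.

\begin{theorem}\label{BTThm}
Let $p$, $m$, and $D_m$ be arbitrary. There is an integer $w\ge1$ such that, for every $k$-scheme $S$ and every $\BT_m$ $X_m$ over $S$, the stratum $S_{D_m}(X_m)$ has a Hasse invariant of weight $w$. In particular it is Zariski locally principally pure.
\end{theorem}

This is a consequence of a theorem on $F$-crystals. Let $k$ now be algebraically closed and let $a\ge1$ be an integer. An \emph{$F$-crystal with Hodge slopes in $[0,a]$} over a perfect $k$-algebra $R$ is a finite projective $W(R)$-module $M$ with an injective Frobenius-linear map $\phi\colon M\to M$ such that $p^aM\subseteq\phi(M)$. The notion globalizes to perfect $k$-schemes. The \emph{Hodge line bundle} is $\omega=\det(M/\phi(M))$, see Subsection~\ref{Det}. Two $F$-crystals over an algebraically closed field are \emph{level $m$ equivalent} if they are isomorphic to $(M,\phi)$ and $(M,g\phi)$ for some automorphism $g$ of $M$ with $g\equiv1\bmod p^m$ (cf.\ \cite{Va1}, \cite{Vi}).

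Given an $F$-crystal $\Mscr$ over $k$ and an $F$-crystal over a perfect $k$-scheme $S$, let $S_\Mscr(m)$ be the set of points of $S$ whose geometric fibre is level $m$ equivalent to $\Mscr$. It is locally closed, and we give it the reduced structure. We do not assume that the Hodge polygon is constant on $S$. Here is the main result of the paper.

\begin{theorem}\label{MainThm}
For integers $a,m\ge1$ the following are equivalent.
\begin{itemize}
\item[(i)] $a\le m(p-1)$.
\item[(ii)] For every $n$, every $\Mscr$, and every $F$-crystal over a perfect $k$-scheme $S$, both of rank $n$ and with Hodge slopes in $[0,a]$, the stratum $S_\Mscr(m)$ has a Hasse invariant of weight $2(p^{n!}-1)$.
\item[(iii)] For all data as in {\rm(ii)} with $S$ the perfection of a $k$-scheme of finite type, $S_\Mscr(m)$ is Zariski locally principally pure.
\end{itemize}
\end{theorem}

Barsotti--Tate groups have $a=1$, so (i) always holds for them. For $m=1$ and constant Hodge polygon, the existence of Hasse invariants under (i) is covered by \cite{GK1} and \cite{Go}. Our proof does not use that case.

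For $m$ large in terms of $\Mscr$, level $m$ equivalence to $\Mscr$ is the same as isomorphism (\cite{Va1}, Main Theorem A; see also \cite{VW}). Thus we get a statement with no bound on the Hodge slopes.

\begin{corollary}\label{Leaves}
In any family of $F$-crystals over a perfect $k$-scheme, the locus where the geometric fibre is isomorphic to $\Mscr$ has a Hasse invariant.
\end{corollary}

\begin{corollary}\label{Affine}
If $a\le m(p-1)$, if $S$ is the perfection of a projective $k$-scheme, and if $\omega$ is ample, then $S_\Mscr(m)$ is an affine scheme.
\end{corollary}

The weakest form of purity survives beyond the bound.

\begin{theorem}\label{CodimThm}
Let $a$ and $m$ be arbitrary, and let $S$ be the perfection of a locally noetherian $k$-scheme. If $Y$ is an irreducible component of the closure of $S_\Mscr(m)$, then $Y\setminus S_\Mscr(m)$ is empty or has pure codimension one in $Y$.
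\end{theorem}

One case is left open: for $a>m(p-1)$ we do not know whether $S_\Mscr(m)$ is always pure in the sense of Definition~\ref{DefPure}~(a).

We also prove that a level $m$ stratum defined with respect to any smooth structure group is closed in the level $1$ stratum of the underlying $F$-crystal (Proposition~\ref{Closed}). So the Hasse invariants and Theorem~\ref{CodimThm} carry over to strata with additional structures (Theorem~\ref{GThm}). This includes parahoric structures and the strata of Shimura varieties studied in \cite{NVW}.

\medskip

The paper is organized as follows. Section~\ref{Actions} describes the strata as orbits and gives a valuative criterion for staying in a stratum. In Section~\ref{Hasse} we attach to each $F$-crystal over an algebraically closed field the fixed point of a contraction of the space of norms, and from it a canonical generator $\Ha$ of a power of $\omega$. For $a=1$ this is a variant of the trivialization of a power of $\omega$ by the canonical filtration, due to Ekedahl and Oort \cite{Oo}. Section~\ref{Comb} proves a convexity inequality for lattices, which shows that $\Ha$ has no poles. In Section~\ref{Proofs} we find its zeros and deduce Theorem~\ref{BTThm} and the implication (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is clear. Section~\ref{Structures} treats additional structures, Section~\ref{Codim} proves Theorem~\ref{CodimThm}, and Section~\ref{Sharp} proves (iii)$\Rightarrow$(i).

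\section{Group actions}\label{Actions}

\subsection{Conventions}

Unless we say otherwise, $k$ is algebraically closed, rings are perfect $k$-algebras, and a variety or algebraic group over $k$ stands for its perfection. We write $\sigma$ for Frobenius, $[u]$ for a Teichm\"uller lift, $\ord$ for the $p$-adic valuation, and $\bar g$ for the reduction of a matrix $g$ modulo $p$.

The letter $K$ denotes an algebraically closed extension of $k$, and $V\supseteq k$ denotes a valuation ring of $K$, with valuation $v\colon K^\times\to\Gamma$. The group $\Gamma$ is divisible. We use three standard facts.
\begin{itemize}
\item[(F1)] If $T\hookrightarrow S$ is a quasi-compact immersion, each point of $\overline T$ is the image of the closed point under some $\Spec V\to S$ that maps the generic point to $T$.
\item[(F2)] $V$-points lift along faithfully flat morphisms of varieties. Indeed $V$ is henselian, so an fppf cover of $V$ is refined by a finite flat one, and a $K$-point of the latter extends to $V$.
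\item[(F3)] The orbits of a unipotent algebraic group on an affine variety are closed (Kostant--Rosenlicht; \cite{Bor}, Proposition 4.10).
\end{itemize}

\subsection{The strata as orbits}

Locally on the base, an $F$-crystal of rank $n$ with Hodge slopes in $[0,a]$ is $(W(R)^n,b\sigma)$ with $b$ in
\[
\Xscr(R)=\{b\in M_n(W(R))\cap\GL_n(W(R)[\tfrac1p])\mid p^ab^{-1}\in M_n(W(R))\}.
\]
The group
\[
\Escr_m(R)=\{(g_1,g_2)\in\GL_n(W(R))^2\mid g_2\equiv\sigma(g_1)\bmod p^m\}
\]
acts on $\Xscr(R)$ by $(g_1,g_2)\cdot b=g_1bg_2^{-1}$. Its orbits in $\Xscr(K)$ are the level $m$ equivalence classes. If $\Mscr$ has matrix $b\in\Xscr(k)$, we write $S_b(m)$ for $S_\Mscr(m)$.

Put $N=m+a$. The reduction $\Escr_{m,N}$ of $\Escr_m$ modulo $p^N$ is a connected linear algebraic group that acts on the affine space $M_n(W_N)$. The homomorphism $\Escr_{m,N}\to\GL_n$, $(g_1,g_2)\mapsto\bar g_1$, has unipotent kernel. Fix $b\in\Xscr(k)$. Let $\Oscr$ be the orbit of $b\bmod p^N$, let $\Sscr$ be its stabilizer, and let $H$ be the image of $\Sscr$ in $\GL_n$.

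\begin{lemma}\label{OrbitLem}
Let $b'\in\Xscr(R)$ and $S=\Spec R$. Then $S_b(m)$ is the preimage of $\Oscr$, so $S_b(m)\hookrightarrow S$ is a quasi-compact immersion. If $S_b(m)=S$, then $b'\in\Escr_m(R')\cdot b$ for some faithfully flat $R$-algebra $R'$. If moreover $R=V$, we can take $R'=V$.
\end{lemma}

\begin{proof}
If $b_1,b_2\in\Xscr(R)$ are congruent modulo $p^N$, then $b_2^{-1}b_1\equiv1\bmod p^m$, and
\begin{equation}\label{Trunc}
b_2=(1,b_2^{-1}b_1)\cdot b_1.
\end{equation}
Thus it suffices to work modulo $p^N$. There the orbit $\Oscr$ is locally closed and $\Escr_{m,N}\to\Oscr$ is faithfully flat. The last assertion follows from (F2).
\end{proof}

For $a=1$ the next lemma is \cite{Va2}, Theorem 2.4 (a).

\begin{lemma}\label{UnipLem}
The identity component $H^0$ is unipotent.
\end{lemma}

\begin{proof}
By \eqref{Trunc}, each element of $H(k)$ is $\bar g_1$ for some $(g_1,g_2)\in\Escr_m(k)$ with $g_1b=bg_2$. Then $\bar g_1$ and $\bar g_2=\sigma(\bar g_1)$ have the same characteristic polynomial, which therefore has coefficients in $\mathbb F_p$. So this polynomial is constant on $H^0$.
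\end{proof}

\begin{lemma}\label{CritLem}
Let $b'\in\Xscr(V)$, and suppose that $b'=g_1bg_2^{-1}$ with $(g_1,g_2)\in\Escr_m(K)$. If $\bar g_1\in\GL_n(V)\,U(K)$ for a unipotent subgroup $U$ of $\GL_{n,k}$, then the closed fibre of $b'$ is level $m$ equivalent to $b$.
\end{lemma}

\begin{proof}
After a change of basis over $W(V)$ we have $\bar g_1\in U(K)$. The preimage of $U$ in $\Escr_{m,N}$ is unipotent, so its orbit through $b\bmod p^N$ is closed by (F3). This orbit contains the image of the generic point of $\Spec V$, hence also that of the closed point.
\end{proof}

\subsection{Determinants}\label{Det}

A \emph{lattice} in a finite projective $W(R)[\frac1p]$-module is a finite projective $W(R)$-submodule that spans it. By \cite{BS}, Theorem 5.7, two lattices $L'\subseteq L$ define an invertible $R$-module $\det(L/L')$ with the following properties. It is compatible with isomorphisms and with base change. It is the top exterior power if $L/L'$ is a projective $R$-module. For $L''\subseteq L'\subseteq L$ there are natural identifications $\det(L/L'')=\det(L/L')\otimes\det(L'/L'')$. This defines $\omega=\det(M/\phi(M))$. If $b'=g_1bg_2^{-1}$, then $g_1$ induces an isomorphism $\omega(b)\to\omega(b')$.

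We order $\ZZ^n$ componentwise, with minimum $\wedge$ and maximum $\vee$. Let $\one_i$ be the $i$-th unit vector and let $\one=\sum_i\one_i$. Adding a scalar to a vector and rounding are also done componentwise. For a basis $e=(e_1,\dots,e_n)$ of a $W(K)[\frac1p]$-vector space and $\mu\in\ZZ^n$, put
\[
L_e(\mu)=\textstyle\bigoplus_i p^{\mu_i}W(K)e_i.
\]
For $\mu\le\mu'$, choose a maximal chain from $\mu$ to $\mu'$ in $\ZZ^n$. The corresponding quotients of lattices are lines generated by the vectors $p^je_i$ with $\mu_i\le j<\mu'_i$. The product of these vectors is a generator
\[
\epsilon_e(\mu,\mu')\in\det\big(L_e(\mu)/L_e(\mu')\big).
\]
Up to sign it does not depend on the chain, since any two chains are related by exchanges of consecutive steps.

\section{The Hasse invariant of an $F$-crystal}\label{Hasse}

In this section $(M,\phi)$ is an $F$-crystal of rank $n$ over $K$ with Hodge slopes in $[0,a]$. From now on we put
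\[
w=2(p^{n!}-1).
\]

\subsection{Adapted bases}

A \emph{norm} on $M[\frac1p]$ is a function $\alpha$ with values in $\RR\cup\{\infty\}$, finite away from $0$, such that $\alpha(x+y)\ge\min(\alpha(x),\alpha(y))$ and $\alpha(cx)=\ord(c)+\alpha(x)$. A basis $e$ and a vector $\lambda\in\RR^n$ define the norm
\[
\alpha_{e,\lambda}\big(\textstyle\sum c_ie_i\big)=\min_i\big(\ord(c_i)-\lambda_i\big).
\]
Any two norms have this form for one and the same basis (\cite{BT}, 1.5 and 1.26). Let $\alpha_M=\alpha_{e,0}$, where $e$ is any basis of $M$, and let $\phi\alpha=\alpha\circ\phi^{-1}$. For $g\in\GL_n(W(K))$ we have $\alpha_{eg,\lambda}=\alpha_{e,\lambda}$ if and only if $g$ lies in the group
\[
J_\lambda=\{g\in\GL_n(W(K))\mid\ord(g_{ij})\ge\lambda_i-\lambda_j\text{ for all }i,j\}.
\]
Note that $J_{p\lambda}\subseteq J_\lambda$.

\begin{definition}
A basis $e$ of $M$ is \emph{adapted, with weights $\tau\in\RR^n$}, if $\phi\alpha_{e,\tau}=\alpha_{e,p\tau}$.
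\end{definition}

\begin{proposition}\label{Adapted}
Adapted bases exist. The weights $\tau_i$ are unique up to order and lie in $[0,\frac a{p-1}]\cap\frac2w\ZZ$. If $e$ is adapted with weights $\tau$, the adapted bases with weights $\tau$ are the $eg$ with $g\in J_{p\tau}$.
\end{proposition}

\begin{proof}
Let $\alpha$ be a norm. Choose a basis $e$ of $M$ with $\phi\alpha=\alpha_{e,\lambda}$ and put $\Phi(\alpha)=\alpha_{e,\lambda/p}$. This norm dominates the function $(1-\frac1p)\alpha_M+\frac1p\phi\alpha$ and agrees with it at each $e_i$. So it is the smallest norm dominating this function. Hence $\Phi$ is well defined and monotone, and $\Phi(\alpha+t)=\Phi(\alpha)+t/p$ for $t\in\RR$. It follows that $\Phi$ multiplies the distance $\sup_{x\neq0}|\alpha(x)-\alpha'(x)|$ by at most $1/p$. The space of norms is complete for this distance, so $\Phi$ has a unique fixed point $\alpha$.

A basis $e$ of $M$ is adapted with weights $\tau$ if and only if $\phi\alpha=\alpha_{e,p\tau}$, and then $\alpha=\alpha_{e,\tau}$. This gives the first and the last assertion. The number of $i$ with $\tau_i\le r$ is the dimension of the image of $\{x\in M\mid\alpha(x)\ge-r\}$ in $M/pM$. So the weights are unique up to order.

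As $\alpha_M-a\le\phi\alpha_M\le\alpha_M$, the map $\Phi$ preserves the closed set of norms between $\alpha_M-\frac a{p-1}$ and $\alpha_M$. Thus $0\le\tau_i\le\frac a{p-1}$. Finally, the number of $i$ with $\lambda_i\equiv-t\bmod\ZZ$ is the dimension of $\{\alpha_{e,\lambda}\ge t\}/\{\alpha_{e,\lambda}>t\}$. These dimensions are the same for $\alpha$ and $\phi\alpha$. So multiplication by $p$ permutes the classes of the $\tau_i$ in $\RR/\ZZ$, and $(p^{n!}-1)\tau_i\in\ZZ$.
\end{proof}

Let $\varpi^w=p$, and write $p^\lambda=\diag(\varpi^{w\lambda_i})$ for $\lambda\in\frac1w\ZZ^n$. If $b$ is the matrix of $\phi$ in the basis $e$, then $e$ is adapted with weights $\tau\in\frac1w\ZZ^n$ if and only if
\begin{equation}\label{Matrix}
p^{-p\tau}\,b\,p^{\tau}\in\GL_n(W(K)[\varpi]).
\end{equation}
In particular an adapted basis stays adapted over any extension of $K$.

\begin{example}
If $\phi(e_i)=p^{a_i}e_{i+1}$ for $i\in\ZZ/n\ZZ$, then $e$ is adapted with weights $\tau_i=\sum_{j\ge1}a_{i-j}p^{-j}$.
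\end{example}

\subsection{The generator $\Ha$}

For $\lambda\in\frac2w\ZZ^n$ with $\lambda\ge0$ put
\[
\hat\epsilon_e(\lambda)=\bigotimes_{j=0}^{w-1}\epsilon_e\big(0,\lfloor\lambda+j/w\rfloor\big).
\]
The factors are equal in pairs, so there is no ambiguity of sign. We recall the identity
\begin{equation}\label{Hermite}
\sum_{j=0}^{w-1}\lfloor r+j/w\rfloor=wr\qquad(r\in\tfrac1w\ZZ).
\end{equation}

\begin{lemma}\label{CharLem}
Let $g\in J_\lambda$, and let $\bar g_r$ be the diagonal block of $\bar g$ on the indices $i$ with $\lambda_i=r$. Then $\hat\epsilon_{eg}(\lambda)=\prod_r\det(\bar g_r)^{wr}\cdot\hat\epsilon_e(\lambda)$.
\end{lemma}

\begin{proof}
Let $t\ge0$ and $\mu=\lfloor\lambda+t\rfloor$. The bases $e$ and $eg$ define the same lattices $L(0)$ and $L(\mu)$. Filter $L(0)/L(\mu)$ by the powers of $p$. The $j$-th graded piece has the basis $(p^je_i)_{\mu_i>j}$. Passing from $e$ to $eg$ changes this basis by the submatrix of $\bar g$ on these indices, which is block triangular with the $\bar g_r$ for $\lfloor r+t\rfloor>j$ on the diagonal. So $\epsilon_e(0,\mu)$ is multiplied by $\prod_r\det(\bar g_r)^{\lfloor r+t\rfloor}$. Now use \eqref{Hermite}.
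\end{proof}

Let $e$ be adapted with weights $\tau$. For $t\ge0$ we then have
\[
L_e(\lfloor p\tau+t\rfloor)=L_{\phi(e)}(\lfloor\tau+t\rfloor)\subseteq\phi(M)\subseteq M.
\]
Hence there is a unique generator $\Ha(M,\phi)$ of the $K$-line $\omega^{\otimes w}$ such that
\begin{equation}\label{DefHa}
\hat\epsilon_e(p\tau)=\Ha(M,\phi)\otimes\hat\epsilon_{\phi(e)}(\tau).
\end{equation}

\begin{proposition}\label{HaProp}
{\rm(a)} The element $\Ha(M,\phi)$ does not depend on $e$. So it is compatible with isomorphisms and with extensions of $K$.

{\rm(b)} Assume $a\le m(p-1)$. If the standard basis is adapted for $b\in\Xscr(K)$ and $\kappa\equiv1\bmod p^m$, then it is adapted for $b\kappa$, with the same weights. For all $b\in\Xscr(K)$ and $(g_1,g_2)\in\Escr_m(K)$, the isomorphism induced by $g_1$ maps $\Ha(b)$ to $\Ha(g_1bg_2^{-1})$.
\end{proposition}

\begin{proof}
(a) Reordering $e$ has no effect. Replace $e$ by $eg$ with $g\in J_{p\tau}$, so that $\phi(e)$ becomes $\phi(e)\sigma(g)$. Let $\bar g_r$ be the block where $\tau_i=r$. By Lemma~\ref{CharLem}, $\hat\epsilon_e(p\tau)$ is multiplied by $\prod_r\det(\bar g_r)^{wpr}$ and $\hat\epsilon_{\phi(e)}(\tau)$ by $\prod_r\det(\sigma(\bar g_r))^{wr}$. These factors are equal.

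(b) As $|\tau_i-\tau_j|\le\frac a{p-1}\le m$, we have $\kappa\in J_\tau$. The first assertion follows from \eqref{Matrix}. Passing from $b$ to $b\kappa$ replaces $\phi(e)$ by $\phi(e)\kappa$. This changes neither $\omega$ nor, by Lemma~\ref{CharLem}, the element $\Ha$. Since $g_1bg_2^{-1}=g_1\,b\kappa\,\sigma(g_1)^{-1}$ with $\kappa=g_2^{-1}\sigma(g_1)$, the second assertion follows from (a).
\end{proof}

\section{Combinatorics of lattices over a valuation ring}\label{Comb}

Let $M$ be a free $W(V)$-module of rank $n$ and let $M_K=M\otimes_{W(V)}W(K)$. For a lattice $L$ in $M_K[\frac1p]$ put $L_V=L\cap M[\frac1p]$.

\subsection{The function $\ell$}

\begin{lemma}\label{LatLem}
The $W(V)$-module $L_V$ has a basis that is also a $W(K)$-basis of $L$. If $pL\subseteq L'\subseteq L$, then $L'_V/pL_V$ is a direct summand of $L_V/pL_V$.
\end{lemma}

\begin{proof}
The first assertion holds for $L=p^jM_K$, because $W(K)\cap W(V)[\frac1p]=W(V)$. Suppose that it holds for $L$, and let $pL\subseteq L'\subseteq L$. Then $L'_V/pL_V$ is the intersection of $L_V/pL_V$ with the subspace $L'/pL$. It is a direct summand as $V$ is a valuation ring. Lifting a basis compatible with this summand proves the first assertion for $L'$. Every lattice is reached from some $p^jM_K$ by such steps.
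\end{proof}

Thus for $L'\subseteq L$ the $K$-line $\det(L/L')$ contains the $V$-line $\det(L_V/L'_V)$, and its non-zero elements have a valuation in $\Gamma$. Fix a basis $e$ of $M_K$ and write $L(\mu)=L_e(\mu)$. There is a unique function $\ell\colon\ZZ^n\to\Gamma$ with
\[
\ell(0)=0,\qquad\ell(\mu')-\ell(\mu)=v\big(\epsilon_e(\mu,\mu')\big)\quad\text{for }\mu\le\mu'.
\]
Put $\partial_i\ell(\mu)=\ell(\mu+\one_i)-\ell(\mu)$.

\begin{lemma}\label{SubLem}
The following properties hold.
\begin{itemize}
\item[(a)] $\partial_i\ell(\mu+\one)=\partial_i\ell(\mu)$.
\item[(b)] If $\mu\le\mu'$ and $\mu_i=\mu'_i$, then $\partial_i\ell(\mu)\ge\partial_i\ell(\mu')$.
\item[(c)] $\ell(\mu)+\ell(\mu')\ge\ell(\mu\wedge\mu')+\ell(\mu\vee\mu')$. If equality holds, then $L(\mu)_V+L(\mu')_V=L(\mu\wedge\mu')_V$.
\end{itemize}
\end{lemma}

\begin{proof}
The element $\partial_i\ell(\mu)$ is the valuation of $p^{\mu_i}e_i$ with respect to the $V$-line $L(\mu)_V/L(\mu+\one_i)_V$. Multiplication by $p$ gives (a). In (b) we have an inclusion of $V$-lines
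\[
L(\mu')_V/L(\mu'+\one_i)_V\hookrightarrow L(\mu)_V/L(\mu+\one_i)_V.
\]
This proves the inequality, with equality exactly when the inclusion is bijective. For (c), take a maximal chain from $\mu\wedge\mu'$ to $\mu$, and its translate from $\mu'$ to $\mu\vee\mu'$. They filter the map
\[
L(\mu')_V/L(\mu\vee\mu')_V\to L(\mu\wedge\mu')_V/L(\mu)_V,
\]
and the graded pieces are inclusions as in (b). Summing gives the inequality. In the case of equality the map is bijective.
\end{proof}

\subsection{Convexity}

For a function $f\colon\ZZ^n\to\Gamma$ and $\lambda\in\frac1w\ZZ^n$ put $\hat f(\lambda)=\sum_{j=0}^{w-1}f(\lfloor\lambda+j/w\rfloor)$. The inequality below is an instance of the convexity of the Lov\'asz extension of a submodular function \cite{Lo}. We give the proof because we need the case of equality.

\begin{proposition}\label{Convex}
For $\tau\in\frac1w\ZZ^n$ we have $\hat\ell(p\tau)\ge p\,\hat\ell(\tau)$. If equality holds, then $M$ has a $W(V)$-basis of the form $eg$ with $g\in J_{p\tau}$.
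\end{proposition}

\begin{proof}
The points $\lfloor\tau+t\rfloor$, $t\in\RR$, form a chain in $\ZZ^n$ that is stable under translation by $\one$. Refine it to a maximal chain $(\xi_j)_{j\in\ZZ}$ with $\xi_{j+n}=\xi_j+\one$. By Lemma~\ref{SubLem}~(a) there is an affine function $\psi\colon\mathbb Q^n\to\Gamma$ that agrees with $\ell$ on this chain. The function $f=\ell-\psi$ vanishes on the chain and satisfies the relations of Lemma~\ref{SubLem}. By (a) the difference $f(\mu+\one)-f(\mu)$ is constant, hence zero.

We claim that $f\ge0$. The point $\mu\wedge\xi_j$ equals $\xi_j$ for $j\ll0$ and $\mu$ for $j\gg0$. Let $\xi_{j+1}=\xi_j+\one_i$. Either $\mu\wedge\xi_{j+1}=\mu\wedge\xi_j$, or $\mu\wedge\xi_j$ and $\xi_j$ have the same $i$-th coordinate and $\mu\wedge\xi_{j+1}=(\mu\wedge\xi_j)+\one_i$. In the second case $\partial_if(\mu\wedge\xi_j)\ge\partial_if(\xi_j)=0$ by (b). So $f(\mu\wedge\xi_j)$ is non-decreasing in $j$, which proves the claim.

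By \eqref{Hermite} we have $\hat\psi=w\psi$. As $\hat\ell(0)=0$ and $\hat f(\tau)=0$, we obtain
\[
\hat\ell(p\tau)-p\,\hat\ell(\tau)=\hat f(p\tau)+(p-1)w\,f(0)\ge0.
\]

Suppose that equality holds. Then the zero set $C$ of $f$ contains $0$, $\one$, and all the points $\lfloor p\tau+t\rfloor$. As $f\ge0$, Lemma~\ref{SubLem}~(c) shows that $C$ is stable under $\wedge$ and $\vee$, and that equality holds in (c) for any two points of $C$. Let $r\in\frac1w\ZZ$ and $\mu=\lceil p\tau-r\rceil\vee0$. Then $\mu\in C$, so
\[
L(\mu)_V+pM=L(\mu\wedge\one)_V,\qquad L(\mu)_V=\{x\in M\mid\alpha_{e,p\tau}(x)\ge-r\}.
\]
By Lemma~\ref{LatLem}, the image of $L(\mu)_V$ in $M/pM$ is a direct summand whose rank is the number of $i$ with $p\tau_i\le r$. These summands increase with $r$. Lifting a basis compatible with them, we get a basis $e'$ of $M$ with $\alpha_{e,p\tau}(e'_i)\ge-p\tau_i$ for all $i$. This means that $e'=eg$ with $g\in J_{p\tau}$.
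\end{proof}

\begin{theorem}\label{ValThm}
Let $(M,\phi)$ be an $F$-crystal over $V$. Then $v(\Ha(M_K,\phi))\ge0$ with respect to the $V$-line $\omega(M,\phi)^{\otimes w}$. If equality holds, then $M$ has a basis that is adapted for $(M_K,\phi)$.
\end{theorem}

\begin{proof}
Let $e$ be an adapted basis of $M_K$, with weights $\tau$. As $\phi$ is bijective on $M[\frac1p]$, we have $\phi(L)_V=\phi(L_V)$ for every lattice $L$. A Frobenius-linear bijection between $V$-lines multiplies valuations by $p$. So $v(\epsilon_{\phi(e)}(0,\mu))=p\,\ell(\mu)$, and \eqref{DefHa} gives
\[
v(\Ha(M_K,\phi))=\hat\ell(p\tau)-p\,\hat\ell(\tau).
\]
We conclude by Propositions~\ref{Convex} and~\ref{Adapted}.
\end{proof}

\section{Existence of Hasse invariants}\label{Proofs}

In this section we assume that $a\le m(p-1)$, and we fix $b\in\Xscr(k)$.

\subsection{The zeros of $\Ha$}

\begin{proposition}\label{ZeroProp}
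Let $b'\in\Xscr(V)$ have generic fibre level $m$ equivalent to $b$. If $v(\Ha(b'))=0$, then the closed fibre of $b'$ is also level $m$ equivalent to $b$.
\end{proposition}

\begin{proof}
By Theorem~\ref{ValThm} and Proposition~\ref{HaProp}~(b), we can change bases over $W(k)$ and over $W(V)$ so that the standard basis is adapted for $b$ and for $b'$, with the same weights $\tau$. Put
\[
c=p^{-p\tau}b\,p^\tau\in\GL_n(W(k)[\varpi]),\qquad c'=p^{-p\tau}b'p^\tau\in\GL_n(W(V)[\varpi]).
\]
Write $b'=g\,b\kappa\,\sigma(g)^{-1}$ with $g\in\GL_n(W(K))$ and $\kappa\equiv1\bmod p^m$. The standard basis is adapted for $b\kappa$, so the columns of $g$ form an adapted basis for $b'$. By Proposition~\ref{Adapted} we have $g\in J_{p\tau}$.

Let $P\subseteq\GL_n$ be the parabolic subgroup of matrices $x$ with $x_{ij}=0$ for $\tau_i<\tau_j$, and let $\pi(x)$ be the block diagonal part of $x\in P$. Modulo $\varpi$, the matrix $p^{-p\tau}gp^{p\tau}$ reduces to an element $x\in P(K)$, and $p^{-\tau}gp^{\tau}$ reduces to $\pi(x)$. Let $y$, $\bar c$, $\bar c'$ be the reductions of $p^{-\tau}\kappa p^\tau$, $c$, $c'$. Then
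\[
\bar c'=x\,\bar c\,y\,\sigma(\pi(x))^{-1}.
\]

We claim that $\bar cy\bar c^{-1}$ lies in the kernel of $\pi$. The entry $(y-1)_{ij}$ vanishes unless $\tau_i-\tau_j=m$. This equality forces $\tau_j=0$, $\tau_i=m$, and $a=m(p-1)$. So we may assume that $a=m(p-1)$. Let $F'\subseteq F\subseteq K^n$ be spanned by the basis vectors of weight $m$ and of positive weight, respectively. Then $y$ lies in the group $Z=1+\mathrm{Hom}(K^n/F,F')\subseteq\ker\pi$. If $\tau_i=0<\tau_j$, then $\ord(c_{ij})\ge\tau_j>0$ because $b$ is integral. If $\tau_i<\tau_j=m$, then $\ord((c^{-1})_{ij})\ge pm-a-\tau_i>0$ because $p^ab^{-1}$ is integral. Thus $\bar c$ preserves $F$ and $F'$, so it normalizes $Z$. This proves the claim. Consequently
\[
\bar c'=x'\,\bar c\,\sigma(\pi(x'))^{-1}\quad\text{for some }x'\in P(K)\text{ with }\pi(x')=\pi(x).
\]

Let $P$ act on $\GL_n$ by $z*c_1=z\,c_1\,\sigma(\pi(z))^{-1}$. This action is defined before perfection. As $\sigma$ has zero differential, all its orbit maps have injective differential. So all stabilizers are finite and all orbits have the same dimension. Hence the orbits are closed, and the orbit map $P\to\GL_n$ of $\bar c$ is finite. Since $\bar c'\in\GL_n(V)$, we get $x'\in P(V)$, and therefore $\pi(x)\in\GL_n(V)$.

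Finally, $\bar g$ lies in the parabolic subgroup opposite to $P$ and has block diagonal part $\pi(x)$. So $\bar g\in\GL_n(V)U(K)$, where $U$ is the unipotent radical of that subgroup, and Lemma~\ref{CritLem} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{MainThm}, (i)$\Rightarrow$(ii)}\label{MainProof}

Let $T=S_b(m)$. We construct a section $h$ of $\omega^{\otimes w}$ over $\overline T$ whose value is $\Ha$ at each geometric point of $T$ and zero elsewhere. Such a section is unique, so we can work locally. Thus let $\overline T=\Spec R$, let the $F$-crystal have a matrix $b'$, and let $\omega$ be trivial.

By Lemma~\ref{OrbitLem}, each affine open subset $\Spec R_1$ of $T$ has a faithfully flat cover $\Spec R'$ over which $b'=g_1bg_2^{-1}$ with $(g_1,g_2)\in\Escr_m(R')$. The image of $\Ha(b)$ under $g_1$ has the required values, by Proposition~\ref{HaProp}. The ring $R'\otimes_{R_1}R'$ is perfect, hence reduced, so this section descends. We obtain a unit $h\in\Gamma(T,\mathcal O_T)$.

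Let $\Spec V\to\overline T$ map the generic point into $T$ and the closed point outside $T$. Theorem~\ref{ValThm} and Proposition~\ref{ZeroProp} give $v(h)>0$. By (F1), the closure of the graph of $h$ in $\mathbb P^1_R$ therefore lies in $\Aff^1_R$, and its points above $\overline T\setminus T$ lie on the zero section. So the subring $R[h]$ of $\Gamma(T,\mathcal O_T)$ is finite over $R$. Moreover, if $I\subseteq R$ is a finitely generated ideal with zero set $\overline T\setminus T$, then some power of $h$ lies in $I\,R[h]$.

The finite $R$-module $R[h]/R$ vanishes on $T$, so a power of $I$ kills it. Hence $h^{p^r}\in R$ for large $r$. As $R$ is perfect, $h$ lies in $R$. It vanishes on $\overline T\setminus T$.\qed

\begin{remark}
For an individual $b$, the same proof gives a Hasse invariant whenever its weights satisfy $\max\tau_i-\min\tau_i<m$, whatever the value of $a$.
\end{remark}

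\subsection{Proof of Theorem~\ref{BTThm}}

We take $a=1$. We normalize the contravariant Dieudonn\'e module $(M,\phi)$ of a $p$-divisible group over a perfect ring so that $M/\phi(M)$ is the module of invariant differentials. Over $K$, isomorphisms of $p^m$-torsion subgroups correspond to isomorphisms of the triples $(M/p^mM,\phi,p\phi^{-1})$. The next lemma is a form of \cite{Va1}, Lemma 3.2.2.

\begin{lemma}\label{DieuLem}
Let $b,b'\in\Xscr(K)$. The isomorphisms from the triple of $b$ to the triple of $b'$ are the reductions modulo $p^m$ of the matrices $g_1$ with $(g_1,g_2)\in\Escr_m(K)$ and $b'=g_1bg_2^{-1}$.
\end{lemma}

\begin{proof}
Such a matrix $g_1$ clearly gives an isomorphism. For the converse we change basis so that the isomorphism is the identity. Then $b'\equiv b$ and $pb'^{-1}\equiv pb^{-1}$ modulo $p^m$. We must show that $b'$ is obtained from $b$ by multiplying on both sides by matrices congruent to $1$ modulo $p^m$. This statement does not involve $\sigma$, so we may assume that $b$ is the block matrix $\diag(1,p)$. Row and column operations congruent to $1$ bring $b'$ to the form $\diag(1,A)$, and they preserve both congruences. The second congruence now says that $pA^{-1}\equiv1\bmod p^m$.
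\end{proof}

In the rest of this subsection schemes need not be perfect. By \cite{NVW}, Subsection 2.2, the residue gerbe $\Gscr$ of $D_m$ is a smooth locally closed substack of the stack $\mathscr{BT}_m$ of $\BT_m$'s over $k$, which is of finite type, and $S_{D_m}(X_m)$ is the pullback of $\Gscr$ to $S$. So it suffices to find a Hasse invariant for $\Gscr$ on its closure $\overline\Gscr$. A Hasse invariant over an algebraic closure of $k$ is defined over a finite extension, and its norm is a Hasse invariant over $k$. Thus we may assume that $k$ is algebraically closed.

By \cite{NVW}, Proposition 2.3, there is a $p$-divisible group over a $k$-scheme $\mathscr A$ of finite type such that the induced morphism $\mathscr A\to\mathscr{BT}_m$ is smooth and surjective. Let $T$ and $Z$ be the preimages of $\Gscr$ and $\overline\Gscr$. Then $Z$ is the reduced closure of $T$. By Lemma~\ref{DieuLem}, the perfection of $T$ is a level $m$ stratum of the Dieudonn\'e module over the perfection of $\mathscr A$. Let $h$ be the section constructed in Subsection~\ref{MainProof}. For large $r$ the section $h^{p^r}$ is defined on $Z$.

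The scheme $Z\times_{\overline\Gscr}Z$ is smooth over $Z$, hence reduced. The two pullbacks of $h^{p^r}$ to it agree at every geometric point, by Lemma~\ref{DieuLem} and Proposition~\ref{HaProp}~(b). So $h^{p^r}$ descends to $\overline\Gscr$, and its non-vanishing locus is $\Gscr$.\qed

\section{Level $m$ stratifications with additional structures}\label{Structures}

Let $a$ and $m$ be arbitrary and let $b\in\Xscr(k)$. Let $G$ be a smooth closed subgroup scheme of $\GL_{n,W(k)}$ whose generic fibre is normalized by $b\sigma$. A \emph{$G$-structure} on an $F$-crystal over $S$ consists of bases over the members $\Spec R$ of an \'etale cover, with transition matrices in $G$, in which the matrix of $\phi$ lies in $G(W(R)[\frac1p])\,b$.

Let $\Escr^G_m\subseteq\Escr_m$ consist of the pairs with $g_1,\sigma^{-1}(g_2)\in G$. Let $S^G_b(m)$ be the set of points of $S$ at which the matrix of the geometric fibre lies in $\Escr_m^G(K)\cdot b$. If $b_1,b_2$ in \eqref{Trunc} lie in $G(W(R)[\frac1p])\,b$, then $(1,b_2^{-1}b_1)\in\Escr^G_m(R)$. Thus $S_b^G(m)$ is locally the preimage of an orbit in $M_n(W_N)$, as in Lemma~\ref{OrbitLem}.

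\begin{proposition}\label{Closed}
The stratum $S^G_b(m)$ is closed in $S_b(1)$.
\end{proposition}

\begin{proof}
By (F1) we may assume that $S=\Spec V=S_b(1)$, and that the matrix is $b'=g_1bg_2^{-1}$ with $(g_1,g_2)\in\Escr^G_m(K)$. By Lemma~\ref{OrbitLem} we also have $b'\in\Escr_1(V)\cdot b$. Let $U$ be the group $H^0$ of Lemma~\ref{UnipLem} for level $1$. Comparing the two expressions for $b'$ gives
\[
\bar g_1=zu\quad\text{with }z\in\GL_n(V),\ u\in U(K).
\]

We first show that $v(\chi(\bar g_1))=0$ for every character $\chi$ of $G$. A character of the generic fibre takes unit values on $G(W(k))$. As $G$ is smooth and $k$ is algebraically closed, it extends to $G$. So $G$ and its generic fibre have the same finitely generated character group $X$. For $\chi\in X$ define $\chi'\in X$ by $\chi(b\sigma(g)b^{-1})=\sigma(\chi'(g))$. Then
\[
\chi(b'b^{-1})=\chi(g_1)\cdot\sigma\big(\chi'(\sigma^{-1}(g_2))\big)^{-1}
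\]
is a unit in $W(V)[\frac1p]$ and in $W(K)$, hence in $W(V)$. Thus $v(\chi(\bar g_1))=p\,v(\chi'(\bar g_1))$. So these valuations form a finitely generated $p$-divisible subgroup of $\Gamma$, which must be zero.

Next, $G$ is the stabilizer of a rank one direct summand in a representation $\Lambda$ of $\GL_n$ over $W(k)$. Chevalley's argument applies here: take a finite subrepresentation of the coordinate ring containing generators of the ideal $I$ of $G$, note that its intersection with $I$ is a direct summand because $G$ is flat, and pass to an exterior power. Let $d\in\Lambda/p\Lambda$ generate the reduction of the summand, on which $G$ acts by a character $\chi$.

The vector $ud=\chi(\bar g_1)z^{-1}d$ is defined over $V$. By (F3) it is a $V$-point of the orbit $Ud$, so by (F2) it equals $u'd$ for some $u'\in U(V)$. Put $U'=U\cap G_k$. Then $u'^{-1}u\in U'(K)$ and $zu'\in\GL_n(V)\cap G(K)=G(V)$. Thus $\bar g_1\in G(V)U'(K)$.

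As $G$ is smooth, a change of basis in $G(W(V))$ achieves $\bar g_1\in U'(K)$. The preimage of $U'$ in the reduction of $\Escr^G_m$ modulo $p^N$ is unipotent. By (F3), the closed point of $\Spec V$ lies in $S_b^G(m)$.
\end{proof}

For $G=\GL_n$ and $a=1$, this says that level $m$ strata, and in particular central leaves, are closed in their Ekedahl--Oort stratum.

\begin{theorem}\label{GThm}
If $a\le m(p-1)$, then $S^G_b(m)$ has a Hasse invariant of weight $w$. For all $a$ and $m$, Theorem~\ref{CodimThm} holds for $S_b^G(m)$.
\end{theorem}

\begin{proof}
We have $S_b^G(m)\subseteq S_b(m)\subseteq S_b(1)$. By Proposition~\ref{Closed}, the first two sets coincide once we replace $S$ by the closure of $S_b^G(m)$. Apply Subsection~\ref{MainProof} and Theorem~\ref{CodimThm} to this closure.
\end{proof}

\begin{example}
The triples $(M,\phi,G)$ of \cite{NVW}, Section 6, satisfy our hypotheses with $a=1$. Over the perfection of the affine variety $G(W_m)$ we can lift the tautological point to some $g\in G(W(R))$, and the family $(M,g\phi)$ has trivial $\omega$. Its strata are the orbits considered there. By Theorem~\ref{GThm}, each orbit is the non-vanishing locus of one function on its closure. The level $m$ strata of quasi Shimura $p$-varieties of Hodge type are \'etale locally pulled back from these orbits. So they are \'etale locally principally pure for all $p$, which strengthens \cite{NVW}, Theorem 6.3.
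\end{example}

\begin{example}
Theorem~\ref{GThm} applies to any parahoric group scheme $G$ over $\ZZ_p$ with a closed embedding in $\GL_n$, and any $b\in\Xscr(k)\cap G(W(k)[\frac1p])$. Here level $m$ refers to the principal congruence subgroup of $G$ modulo $p^m$.
\end{example}

\section{Proof of Theorem~\ref{CodimThm}}\label{Codim}

Let $b$ be a matrix of $\Mscr$, and suppose that a generic point of $Y\setminus S_b(m)$ has codimension at least two in $Y$. Complete the noetherian local ring at this point, pass to a quotient domain of dimension two, and normalize. We obtain a complete normal local noetherian $k$-algebra $R$ of dimension two, and a matrix $b'$ over its perfection, whose stratum $S_b(m)$ is exactly the punctured spectrum $T$. We will derive a contradiction from Lemma~\ref{CritLem}.

Let $U$ be the group of upper triangular unipotent matrices. By Lemma~\ref{UnipLem} we may assume that $H^0\subseteq U$. The morphism $\Escr_{m,N}/\Sscr^0\to\Oscr$ is finite \'etale. After replacing $R$ by a finite normal extension, we can lift $T\to\Oscr$ to it. Then, locally for the fpqc topology of $T$, we have $b'=g_1bg_2^{-1}$ for a pair $(g_1,g_2)\in\Escr_m$ inducing this lift. The pair is unique up to right multiplication by pairs $(h_1,h_2)\in\Escr_m$ with
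\begin{equation}\label{Ambig}
h_1b=bh_2,\qquad\bar h_1,\bar h_2\in U.
\end{equation}

\subsection{A gallery over $T$}

A \emph{chain} is a decreasing sequence of lattices $(L_j)_{j\in\ZZ}$, up to a shift of the index, such that $L_{j+n}=pL_j$ and each quotient $L_j/L_{j+1}$ is a line bundle. Over a field, chains are the chambers of the Bruhat--Tits building of $\GL_n$. Let $\cfr_0$ be the chain over $k$ given by the standard flag, and choose a minimal gallery $\cfr_0,\cfr_1,\dots,\cfr_r=b\cfr_0$. So $\cfr_{s+1}$ arises from $\cfr_s$ by replacing the line $L_j/L_{j+1}$ by another line in $L_{j-1}/L_{j+1}$, for one class $j$ modulo $n$. Choose generators of the $n$ quotients of each $\cfr_s$.

At every geometric point, a matrix $h_1$ as in \eqref{Ambig} fixes $\cfr_0$ and $b\cfr_0$. A minimal gallery is determined by its ends and its type, so $h_1$ fixes every $\cfr_s$. It acts trivially on the quotients, because its characteristic polynomial is $(X-1)^n$ modulo $p$. Hence the $g_1\cfr_s$ descend to chains $\cfr'_s$ over $T$ with trivialized quotients. Since $b'\sigma(g_1)=g_1b\,\kappa$ with $\kappa\equiv1\bmod p$, we have $\cfr'_r=\phi(\cfr'_0)$. This identification respects the trivializations up to constants in $k^\times$.

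\subsection{Intersection numbers}

Let $Z\to\Spec R$ be a resolution of singularities \cite{Li2} that is an isomorphism over $T$ and has at least one exceptional curve. Any subbundle over $T$ of a vector bundle on the perfection of $Z$ extends after finitely many blow-ups of closed points, since a Frobenius twist of it is a rational section of a Grassmann bundle over $Z$. By induction on $s$, we may thus assume that each $\cfr'_s$ extends to a chain on the perfection of $Z$. The extension is unique.

The quotients of $\cfr'_s$ are trivialized over $T$. So they have the form $\mathcal O(D_{s,1}),\dots,\mathcal O(D_{s,n})$, where the $D_{s,i}$ are $\ZZ[\frac1p]$-linear combinations of exceptional curves. Put
\[
q_s=\sum_{i=1}^n D_{s,i}\cdot D_{s,i}.
\]

We claim that $q_{s+1}=q_s$. The two chains differ only in a bundle $Q$ of rank two, where they give exact sequences
\[
0\to\mathcal O(A)\to Q\to\mathcal O(B)\to0,\qquad0\to\mathcal O(A')\to Q\to\mathcal O(B')\to0.
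\]
Over $T$, the composites $\mathcal O(A)\to\mathcal O(B')$ and $\mathcal O(A')\to\mathcal O(B)$ are non-zero constants. Both vanish exactly along the divisor $\Delta$ where the two subbundles coincide. Thus $B'=A+\Delta$ and $B=A'+\Delta$. The line bundles $\mathcal O(A)$ and $\mathcal O(A')$ are isomorphic on each component of $\Delta$, so $(A-A')\cdot\Delta=0$. Therefore
\[
A'^2+B'^2-A^2-B^2=2(A-A')\cdot\Delta=0,
\]
which proves the claim.

On the other hand, $\cfr'_r=\phi(\cfr'_0)$ gives $q_r=p^2q_0$. So $q_0=0$. The intersection form on exceptional divisors is negative definite (\cite{Li1}, Lemma 14.1), and hence all the $D_{0,i}$ vanish.

Let $V$ dominate the local ring of $Z$ at the generic point of an exceptional curve, with $\Spec K$ mapping to the generic point of $Z$. Choose $(g_1,g_2)$ over $K$ as above. The flag defined by the columns of $\bar g_1$ extends over $V$. As $D_{0,i}=0$, the columns generate the graded pieces of the extended flag. This says that $\bar g_1\in\GL_n(V)U(K)$. By Lemma~\ref{CritLem}, the closed point of $\Spec R$ lies in the stratum, a contradiction.\qed

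\section{On principal purity for $a>m(p-1)$}\label{Sharp}

We prove the implication (iii)$\Rightarrow$(i) of Theorem~\ref{MainThm}. Assume that $a>m(p-1)$, so that $a\ge m+1$. Fix $d\ge3$ with $p^{d-1}\ge a$. We will show that the orders of vanishing of a local equation of the boundary, along certain curves, must satisfy incompatible linear relations.

\subsection{Some families}

Let $\Mscr$ be the $F$-crystal with basis $x_i,y_i$ ($0\le i<d$) and
\[
\phi(x_i)=x_{i+1},\qquad\phi(y_i)=p^ay_{i+1},\qquad\text{where }x_d:=y_0,\ y_d:=x_0.
\]
Let $r\in\{1,2\}$ and $\ii=(i_1,\dots,i_r)$ with $0\le i_l<d$. In $\Mscr^r$, let $X_\ii$ have as basis the vectors $x_{i_l}$, taken from the $l$-th copy for $1\le l\le r$. Define $Y_\ii$, $X_{\ii+1}$, and $Y_{\ii+1}$ in the same way. The map $\phi\colon X_\ii\oplus Y_\ii\to X_{\ii+1}\oplus Y_{\ii+1}$ has the block matrix $\delta=\diag(1,p^a)$.

For an $r\times r$ matrix $A$ such that $A$ and $A^*:=p^aA^{-1}$ are integral, put
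\[
\theta(u,A)=\begin{pmatrix}[u]&A\\-A^*&0\end{pmatrix},\qquad\text{so that}\qquad p^a\theta(u,A)^{-1}=\begin{pmatrix}0&-A\\A^*&[u]\end{pmatrix}.
\]
To \emph{insert $\theta(u,A)$ at $\ii$} means to replace the block $\delta$ above by $\theta(u,A)$. The result is an $F$-crystal with Hodge slopes in $[0,a]$.

\begin{lemma}\label{TypeLem}
Let $u,u'\in K^\times$. The following operations on $\Mscr^r$ give $F$-crystals over $K$ that are level $m$ equivalent to $\Mscr^r$.
\begin{itemize}
\item[(a)] Insert $\theta(u,A)$ at $\ii$, where $A\equiv0\bmod p^m$ if some $i_l=0$, and $A^*\equiv0\bmod p^m$ if some $i_l=d-1$.
\item[(b)] Insert $\theta(u',A')$ at $(d-1,\dots,d-1)$ and $\theta(u,A)$ at $(0,\dots,0)$, where $[u]^{-1}A\equiv\sigma([u']^{-1}A'^*)\bmod p^m$.
\end{itemize}
\end{lemma}

\begin{proof}
We have
\[
\theta(u,A)=\begin{pmatrix}1&0\\-[u]^{-1}A^*&1\end{pmatrix}\begin{pmatrix}[u]&0\\0&[u]^{-1}p^a\end{pmatrix}\begin{pmatrix}1&[u]^{-1}A\\0&1\end{pmatrix}.
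\]
So in (a) the matrix of $\phi$ is $\lambda\,b_1\,\rho$, where $\rho-1$ is a map $Y_\ii\to X_\ii$ and $\lambda-1$ is a map $X_{\ii+1}\to Y_{\ii+1}$, both extended by zero. The matrix $b_1$ is that of $\Mscr^r$ with some entries multiplied by Teichm\"uller units. As $K$ is algebraically closed, rescaling the basis turns $b_1$ into the matrix of $\Mscr^r$.

If $A\equiv0\bmod p^m$, we can drop $\rho$. Otherwise all $i_l\ge1$, and a change of basis gives the matrix
\[
\sigma^{-1}(\rho)\lambda b_1=\lambda b_1\cdot b_1^{-1}\sigma^{-1}(\rho)b_1.
\]
The last factor is congruent to $1$ modulo $p^a$, so it can be dropped. Likewise, either $\lambda\equiv1\bmod p^m$, or all $i_l\le d-2$. In the second case $\lambda b_1$ is isomorphic to $b_1\sigma(\lambda)b_1^{-1}\cdot b_1$, and $b_1\sigma(\lambda)b_1^{-1}\equiv1\bmod p^a$. This proves (a).

In (b) the matrix is $\lambda'\lambda\,b_1\,\rho'\rho$, with the evident notation. It is isomorphic to $\lambda b_1\rho'\rho\,\sigma(\lambda')$. Both $\rho-1$ and $\lambda'-1$ map $Y_0=X_d$ to $X_0=Y_d$, and the hypothesis says that $\rho\,\sigma(\lambda')\equiv1\bmod p^m$. We drop this factor and then remove $\rho'$ and $\lambda$ as in (a).
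\end{proof}

Taking $r=1$, we get the following finite list $\mathscr L$ of $F$-crystals over the line $\Aff^1$ with coordinate $u$. All their fibres at $u\neq0$ are level $m$ equivalent to $\Mscr$.
\begin{itemize}
\item $\gamma_{i,j}$: insert $\theta(u,p^j)$ at $i$. Here $0\le j\le a$, and we require $j\ge m$ if $i=0$, and $j\le a-m$ if $i=d-1$.
\item $\eta_j$ for $0\le j\le a$: insert $\theta(u,p^{a-j})$ at $d-1$ and $\theta(u^p,p^j)$ at $0$.
\end{itemize}

\subsection{Orders of vanishing}

Let $q=2|\mathscr L|$ and $n=2dq$, and let $b$ be the matrix of $\Mscr^q$. Let $S\subseteq M_n(W_N)$ be the set of reductions of those $b'\in\Xscr$ with $\ord\det b'=\ord\det b$. We lift its points by setting the higher Witt coordinates equal to zero. Then $S$ is defined by conditions on the valuations of the determinant and of the adjugate of the lift, so it is a locally closed subvariety. The lift is an $F$-crystal over $S$, and $S_b(m)=\Oscr$. The point
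\[
o=\bigoplus_{\gamma\in\mathscr L}\big(\gamma(0)\oplus\gamma(0)\big)\in S(k)
\]
lies in the closure $\overline\Oscr$ of $\Oscr$ in $S$. \emph{Suppose that there is a function $f$ on an open neighbourhood $\Omega$ of $o$ in $\overline\Oscr$ whose non-vanishing locus is $\Omega\cap\Oscr$.}

A \emph{test curve} is a morphism $\gamma\colon\Aff^1\to S$ that maps $\Gm$ into $\Oscr$ and such that the $\Escr_{m,N}$-orbit of $\gamma(0)$ meets $\Omega$. The function $(u,\mathbf g)\mapsto f(\mathbf g\cdot\gamma(u))$ is then defined on an open subset of $\Aff^1\times\Escr_{m,N}$ that meets $u=0$, and it is invertible for $u\neq0$. As $\Escr_{m,N}$ is the perfection of a smooth connected variety, this function is a unit times $u^{\nu(\gamma)}$ for some $\nu(\gamma)\in\ZZ[\frac1p]$. The following rules hold whenever the curves in them are test curves.
\begin{itemize}
\item[(N1)] $\nu(\gamma)\ge0$, with equality if and only if $\gamma(0)\in\Oscr$. We have $\nu(\gamma(u^p))=p\,\nu(\gamma)$, and $\nu$ is invariant under $\Escr_{m,N}(\Aff^1)$.
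\item[(N2)] If $\gamma\colon\Aff^2\to S$ maps $\Gm\times\Aff^1$ into $\Oscr$, then $\nu(\gamma(u,0))=\nu(\gamma(u,1))$.
\item[(N3)] If $\gamma\colon\Aff^2\to S$ maps $\Gm^2$ into $\Oscr$, then $\nu(\gamma(u,u^s))=\nu(\gamma(u,1))+s\,\nu(\gamma(1,u))$ for all integers $s\ge1$.
\end{itemize}
The invariance in (N1) follows from the substitution $\mathbf g\mapsto\mathbf g\,\mathbf g'(u)$. For (N2) and (N3), note that $f(\mathbf g\cdot\gamma(u,u'))$ is a unit times a power of $u$, respectively a unit times a monomial in $u$ and $u'$.

We regard families of smaller rank as morphisms to $S$ by adding copies of $\Mscr$. For $\gamma,\gamma'\in\mathscr L$, both $\gamma$ and $\gamma\oplus\gamma'$ are test curves. Indeed, moving the other summands of $o$ to general points of their curves gives a point of $\Omega$ in the required orbit. By (N1) and (N3),
\[
\nu(\gamma\oplus\gamma')=\nu(\gamma)+\nu(\gamma').
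\]

\subsection{End of the proof of Theorem~\ref{MainThm}}

Write $\nu_{i,j}=\nu(\gamma_{i,j})$. We derive a contradiction in four steps.

\medskip
{\bf(i)} For $t\in\Aff^1$ put
\[
g(t)=\begin{pmatrix}1&[t]\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-[t]&1\end{pmatrix}\begin{pmatrix}1&[t]\\0&1\end{pmatrix},
\]
and for $0\le j,j'<a$ put $A(t)=\diag(p^j,p^{j'})\,g(t)\diag(p,1)g(t)^{-1}$. Then $A(0)=\diag(p^{j+1},p^{j'})$ and $A(1)=\diag(p^j,p^{j'+1})$. The matrix $A(t)$ is divisible by $p^{\min(j,j')}$, and $A(t)^*$ by $p^{a-1-\max(j,j')}$.

Insert $\theta(u,A(t))$ at $(i,1)$ in $\Mscr^2$. Lemma~\ref{TypeLem}~(a) applies if $i=1$. It also applies if $j=j'$ and both $\gamma_{i,j}$ and $\gamma_{i,j+1}$ are defined. In these cases (N2) gives $\nu_{i,j+1}+\nu_{1,j'}=\nu_{i,j}+\nu_{1,j'+1}$. So there is a constant $c$ with
\begin{equation}\label{Slope}
\nu_{i,j+1}-\nu_{i,j}=c\quad\text{whenever both terms are defined.}
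\end{equation}

\medskip
{\bf(ii)} Let $z(u)=\left(\begin{smallmatrix}[u]&1\\-1&0\end{smallmatrix}\right)$. Then $\theta(u,p^a)=z(u)\delta$ and $\theta(u,1)=\delta z(u)$. For $i\le d-2$, changing the basis $(x_{i+1},y_{i+1})$ by $z(u)$ identifies $\gamma_{i,a}(u)$ with $\gamma_{i+1,0}(u^p)$. By (N1) and \eqref{Slope} we get $p\,\nu_{i+1,0}=\nu_{i,a}=\nu_{i,0}+ac$ for $1\le i\le d-2$. As $\nu_{1,0}\ge0$, it follows that
\begin{equation}\label{Run}
\nu_{d-1,0}\ge ac\,(p^{-1}+\dots+p^{2-d}).
\end{equation}

\medskip
{\bf(iii)} In $\Mscr^2$, insert $\theta(u,A(t)^*)$ at $(d-1,d-1)$ and $\theta(u^p,\sigma(A(t)))$ at $(0,0)$. Lemma~\ref{TypeLem}~(b) and (N2) give $\nu(\eta_{j+1})+\nu(\eta_{j'})=\nu(\eta_j)+\nu(\eta_{j'+1})$. So $\nu(\eta_j)$ is an affine function of $j$.

Let $s=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. In terms of the basis $(x_0,y_0)$, the two modified blocks of $\eta_0$ are $s\,z(u)\delta$ and $\delta z(u^p)$. Since $z(u)\,s\,z(u)=s$, a change of this basis turns them into $s\delta$ and $\delta$. Thus $\eta_0$ is isomorphic to the constant family $\Mscr$, and $\nu(\eta_0)=0$.

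Now let $j\ge m$. In $\Mscr$, insert $\theta(u',p^{a-j})$ at $d-1$ and $\theta(u,p^j)$ at $0$, with independent $u'$ and $u$. Lemma~\ref{TypeLem}~(b) applies for $uu'\ne0$, as both sides of its congruence vanish modulo $p^m$. If one of the two parameters equals $1$, the corresponding insertion is removed by the argument of Lemma~\ref{TypeLem}~(a), without inverting the other parameter. This argument uses only the unmodified block at $1$ or at $d-2$. So the two restrictions are $\Escr_{m,N}(\Aff^1)$-equivalent to $\gamma_{d-1,a-j}$ and $\gamma_{0,j}$, and (N3) gives
\[
\nu(\eta_j)=\nu_{d-1,a-j}+p\,\nu_{0,j}\qquad(m\le j\le a).
\]
Comparing $j=m$ with $j=m+1$ and using \eqref{Slope}, we see that the affine function $\nu(\eta_j)$ has slope $(p-1)c$. Hence
\begin{equation}\label{Fold}
m(p-1)c=\nu_{d-1,a-m}+p\,\nu_{0,m}.
\end{equation}

\medskip
{\bf(iv)} The $F$-crystal $\gamma_{0,m}(0)$ has a Hodge slope equal to $m$, whereas $\Mscr$ has only the Hodge slopes $0$ and $a$. So $\nu_{0,m}>0$ by (N1), and \eqref{Fold} shows that $c>0$. From \eqref{Fold}, \eqref{Slope}, and \eqref{Run} we get
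\[
m(p-1)c>\nu_{d-1,0}+(a-m)c\ge ac\,(1+p^{-1}+\dots+p^{2-d})-mc.
\]
Summing the geometric series, this becomes $m(p-1)>a(1-p^{1-d})$. But $p^{d-1}\ge a$ gives $a(1-p^{1-d})\ge a-1\ge m(p-1)$, a contradiction.

So the function $f$ does not exist, and $S_b(m)$ is not Zariski locally principally pure in $S$.\qed

\end{document}
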